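\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Rem}{\medskip\noindent {\it Remark. }}
\newcommand{\supp}{\mathord{\mathrm{supp}}}
\newcommand{\coz}{\mathord{\mathrm{coz}}}
\newcommand{\Int}{\mathord{\mathrm{Int}}}

\begin{document}

\title[Semigroups and lattices of ideals of smooth functions]
{On isomorphisms of semigroups and lattices of ideals of smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every isomorphism between the semigroups of principal
ideals of the algebras of $C^{r}$-functions on two Hausdorff manifolds,
$1\leq r\leq\infty$, is induced by a unique $C^{r}$-diffeomorphism, up
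to conjugation in the complex case. An isomorphism between the lattices
of all ideals also determines a diffeomorphism. The manifolds need not
be paracompact or connected. In contrast, neither divisibility of
$C^{\infty}$-functions nor the Zariski spectrum distinguishes Milnor's
exotic spheres from the standard one.
\end{abstract}

\maketitle

A manifold in this paper is Hausdorff, finite-dimensional and without
boundary. No countability, paracompactness or connectedness condition
is imposed, and isolated points are allowed. We fix
$1\leq r\leq\infty$ and $\FF\in\{\RR,\CC\}$, and write $C^{r}(M)$ for
the algebra of $\FF$-valued $C^{r}$-functions on a $C^{r}$-manifold
$M$. Its principal ideals form a semigroup $\PP(M)$, with product
$(f)(g)=(fg)$. All its ideals form a lattice $\LL(M)$ under inclusion.
The ideal of functions vanishing at $x$ is denoted by $\mm_{x}$.

Mr\v{c}un \cite{Mrcun} and Grabowski \cite{Grabowski} answered a
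question of Weinstein by showing that every algebra isomorphism
$C^{r}(N)\ra C^{r}(M)$ comes from a diffeomorphism. It was found later
that addition can be forgotten: in positive dimension the same holds
for multiplicative bijections, up to conjugation if $\FF=\CC$. This is
due to Mr\v{c}un and \v{S}emrl \cite{MrcunSemrl} for real functions and
finite $r$, to F.~and J.~Cabello S\'anchez \cite{Cabello} for
$r=\infty$, and to Artstein-Avidan, Faifman and Milman \cite{AFM} for
complex functions. Our main theorem says that the units can be
forgotten as well. Observe that all functions without zeros, including
the non-zero constants, give one and the same element of $\PP(M)$.

\begin{theorem} \label{theo1}
Let $M$ and $N$ be $C^{r}$-manifolds and let $\Phi\!:\PP(N)\ra\PP(M)$
be an isomorphism of semigroups. Then there is a unique
$C^{r}$-diffeomorphism $\tau\!:M\ra N$ such that
$$ \Phi((f))=(\kappa(f\circ\tau))\qquad\text{for all } f\in C^{r}(N)\;,$$
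where $\kappa$ is complex conjugation on some union of components of
$M$ and the identity on the rest. (If $\FF=\RR$, then $\kappa$ is the
identity.)
\end{theorem}

The same method recovers the manifold from the inclusions between
ideals, with no use of their products.

\begin{theorem} \label{theo2}
Let $M$ and $N$ be $C^{r}$-manifolds and let $\Phi\!:\LL(N)\ra\LL(M)$
be an isomorphism of lattices. Then there is a unique
$C^{r}$-diffeomorphism $\tau\!:M\ra N$ such that
$\Phi(\mm_{\tau(x)})=\mm_{x}$ for all $x\in M$.
\end{theorem}

Either theorem contains the result of \cite{Mrcun,Grabowski}. Indeed,
if $\Phi$ is induced by an algebra isomorphism $S$, then $Sf$ vanishes
at $x$ exactly when $f$ vanishes at $\tau(x)$, and subtracting
constants from $f$ gives $Sf=f\circ\tau$.

Both theorems involve the divisibility of functions, that is, the
inclusion of principal ideals, and one would like to know whether
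divisibility alone is enough. For $r=\infty$ it is not, and neither are
the radical ideals. Recall that a {\em twisted sphere} is obtained by
gluing two closed discs along a diffeomorphism of their boundaries.
Milnor's exotic $7$-spheres \cite{Milnor} are of this kind.

\begin{theorem} \label{theo3}
Let $\Sigma$ be a twisted sphere of dimension $n\geq 3$. Then
$C^{\infty}(\Sigma)$ and $C^{\infty}(S^{n})$ have isomorphic ordered
sets of principal ideals and isomorphic lattices of radical ideals. In
particular, their Zariski spectra are homeomorphic.
\end{theorem}

The reconstruction of a {\em topology} from ideals is classical (see
\cite{GelfandKolmogoroff}, and \cite{Vechtomov} for a version with
lattices of ideals). For this step we adapt the characteristic
sequences of \cite{Mrcun}. The main difficulty is to find the
differentiable structure. Our approach rests on the following
observation. Let $\chi_{1}$ and $\chi_{2}$ be functions with
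$\chi_{1}\chi_{2}=0$ whose supports touch along a set $K$. Then the
ideal $(h\chi_{1}+\chi_{2})$ remembers the jets of $h$ along $K$, even
if $h$ is a unit. This will allow us to obtain a multiplicative
bijection of functions from $\Phi$.

For an ideal or a function $I$, let $Z(I)$ be its zero set, $\coz(I)$
the complement of $Z(I)$, and $\supp(I)$ the closure of $\coz(I)$. For
ideals $I$ and $J$ write $I\perp J$ if
$\coz(I)\cap\coz(J)=\emptyset$, and $I\prec J$ if some element of $J$
equals $1$ on $\supp(I)$. If $I\prec J$, then $\supp(I)\subset\coz(J)$,
and the converse holds when $\supp(I)$ is compact.

In $\PP(M)$ these two relations read $IJ=0$ and $IJ=I$. In $\LL(M)$
they read $I\cap J=0$ and $I^{\perp}+J=C^{r}(M)$, where $I^{\perp}$ is
the largest ideal that meets $I$ in $0$. Both relations are therefore
preserved by the isomorphisms in Theorems \ref{theo1} and \ref{theo2}.
Until these theorems are proved, $\Phi$ denotes an isomorphism of
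either kind.

\begin{lemma} \label{lem4}
There is a unique homeomorphism $\tau\!:M\ra N$ such that
$Z(\Phi(J))=\tau^{-1}(Z(J))$ for every $J$ in the domain of $\Phi$.
\end{lemma}

\begin{proof}
In the semigroup case, all ideals in this proof are principal. Consider
sequences $(I_{n})_{n}$ of non-zero ideals with $I_{n+1}\prec I_{n}$.
Call such a sequence {\em characteristic} at $x$ if the sets
$\supp(I_{n})$ form a base of neighbourhoods of $x$. Bump functions
provide one at every point. We claim that $(I_{n})_{n}$ is
characteristic at some point if and only if
\begin{equation} \label{eq1}
\text{whenever $J\prec J'$, there is an $n$ with $I_{n}\perp J$ or
$I_{n}\prec J'$.}
\end{equation}

For a sequence characteristic at $x$, the first alternative occurs if
$x\notin\supp(J)$, and the second if $x\in\supp(J)\subset\coz(J')$.

Conversely, assume (\ref{eq1}). Suppose first that a point $x$ lies in
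all the sets $\supp(I_{n})$, and hence in all the sets $\coz(I_{n})$.
Given a neighbourhood $V$ of $x$, choose $J\prec J'$ with
$x\in\coz(J)$ and $\coz(J')\subset V$. Then (\ref{eq1}) gives
$\supp(I_{n})\subset V$ for some $n$, so the sequence is characteristic
at $x$.

If there is no such point, choose $n_{1}<n_{2}<\cdots$ and points
$$ x_{k}\in W_{k}=\coz(I_{n_{k}})-\supp(I_{n_{k+1}})\;.$$
The open sets $W_{k}$ are disjoint and form a locally finite family.
Take functions $u_{k},v_{k}$ with compact supports in $W_{k}$ such that
$u_{k}(x_{k})\neq 0$ and $u_{k}v_{k}=u_{k}$. Put $J=(\sum u_{2k})$ and
$J'=(\sum v_{2k})$. Then $J\prec J'$, but the points $x_{2k}$ rule out
$I_{n}\perp J$ and the points $x_{2k+1}$ rule out $I_{n}\prec J'$. This
contradiction proves the claim.

Thus $\Phi$ and $\Phi^{-1}$ preserve characteristic sequences. Two such
sequences $(I_{n})_{n}$ and $(I'_{n})_{n}$ belong to different points
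exactly when $I_{n}\perp I'_{n}$ for some $n$, so we obtain a bijection
$\tau\!:M\ra N$. The point of $(I_{n})_{n}$ lies in $\coz(J)$ exactly
when $I_{n}\prec J$ for some $n$. This gives the formula for zero sets.
As the sets $\coz(J)$ form a base of the topology, $\tau$ is a
homeomorphism and is determined by that formula.
\end{proof}

We use $\tau$ to identify $M$ and $N$ with a single topological space
$X$. Then $A=C^{r}(N)$ and $B=C^{r}(M)$ are two algebras of continuous
functions on $X$, and $\Phi$ preserves zero sets. Our first goal is to
show that $A=B$.

Let $U\subset X$ be open and $p\in X$. The words ``on $U$ near $p$''
refer to the intersection of $U$ with some neighbourhood of $p$. For
$f,g\in A$ write $g\mid_{U,p}f$ if $f=ag$ on $U$ near $p$ for some
$a\in A$, and use the same notation in $B$. In either algebra, let
$I_{U}$ be the ideal of functions vanishing on $U$. We say that
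$F\in B$ {\em corresponds} to $f\in A$ at $p$ if
$$ \Phi((f))+I_{V}=(F)+I_{V} $$
for some open neighbourhood $V$ of $p$. In that case $F$ corresponds to
$f$ at all points of $V$, and the two functions have the same zeros in
$V$.

\begin{lemma} \label{lem5}
Let $p\in X$ and $f,g\in A$.

(i) Some $F\in B$ corresponds to $f$ at $p$.

(ii) If $F,G$ correspond to $f,g$ at $p$ and $U$ is open, then
$g\mid_{U,p}f$ if and only if $G\mid_{U,p}F$.

(iii) If $F$ corresponds to $f$ at $p$, then $f$ corresponds to $F$ at
$p$ with respect to $\Phi^{-1}$.
\end{lemma}

\begin{proof}
In the semigroup case, $F$ corresponds to $f$ at $p$ exactly when $F$
and a generator of $\Phi((f))$ divide each other near $p$. This gives
(i), and shows that in (ii) we may take $F,G$ to be generators of
$\Phi((f)),\Phi((g))$. Every open subset of a small coordinate ball is
of the form $\coz(\chi)$. Hence $g\mid_{U,p}f$ holds if and only if
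$(g)(\chi)$ divides $(f)(\chi)$ in $\PP(N)$ for some $\chi$ such that
$\coz(\chi)$ agrees with $U$ near $p$. This condition is preserved by
$\Phi$ and $\Phi^{-1}$, which proves (ii). Part (iii) follows from (ii)
with $U=X$, applied to $f$ and a generator of $\Phi^{-1}((F))$.

In the lattice case we have $\Phi(I_{U})=I_{U}$, because $I_{U}$ is the
largest ideal whose zero set contains $U$. So $F$ corresponds to $f$ at
$p$ exactly when $\Phi((f)+I_{V})=(F)+I_{V}$ for all small open
$V\ni p$. This proves (iii). It also proves (ii), since $g\mid_{U,p}f$
means that $(f)+I_{U\cap V}\subset(g)+I_{U\cap V}$ for all small $V$.

For (i), put $O_{p}=\sum_{V\ni p}I_{V}$. Then $\Phi$ induces an
isomorphism between the lattices of ideals of the local rings of germs
$A/O_{p}$ and $B/O_{p}$. In a local ring, a non-zero ideal is principal
if and only if it is not the sum of the ideals strictly contained in
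it. Therefore $\Phi((f))+O_{p}=(F)+O_{p}$ for some $F$. Moreover
$\Phi((f))$ is finitely generated, since the finitely generated ideals
are the compact elements of the lattice. We can thus replace $O_{p}$ by
some $I_{V}$ in the last equality.
\end{proof}

Denote by $j_{p}f$ the $r$-jet of $f$ at $p$, taken in the
differentiable structure to which $f$ belongs. We call $f$ {\em flat}
at $p$ if $j_{p}f=0$. Two functions in the same algebra have equal jets
at $p$ if they agree on an open set whose closure contains $p$.

A {\em frame} at $p$ in $A$ is a quadruple $(U,V,f,g)$, consisting of
open sets $U,V$ with $p\in\overline{U}\cap\overline{V}$ and functions
$f,g\in A$, such that
\begin{enumerate}
\item [(i)] $g$ has no zeros on $U\cup V$ near $p$, and
\item [(ii)] there are $a,b\in A$ with $b(p)\neq 0$ such that $f=ag$ on
$U$ near $p$ and $f=bg$ on $V$ near $p$.
\end{enumerate}
The jet $j_{p}(a/b)$ depends only on the frame, and we call it the
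{\em jump}. It is invertible if and only if $f\mid_{U,p}g$. The frame
is {\em thin} if $p$ lies in the closure of the interior of $Z(g)$. In
a thin frame, $g$ and hence also $f$ are flat at $p$.

Let $F,G$ correspond to $f,g$ at $p$. By Lemma \ref{lem5},
$(U,V,F,G)$ is a frame at $p$ in $B$; its second coefficient does not
vanish at $p$ because $F$ and $G$ divide each other on $V$ near $p$. It
is thin if $(U,V,f,g)$ is thin. We call its jump the {\em transferred
jump} of $(U,V,f,g)$.

The transferred jump does not change if we shrink $U$ and $V$, keeping
$p$ in their closures. Nor does it change if we choose other $F,G$, or
replace $f,g$ by functions equal to $uf,vg$ on $U\cup V$ near $p$,
where $u(p)v(p)\neq 0$. Indeed, by Lemma \ref{lem5} (ii) the old and
the new $F$ then divide each other on $U\cup V$ near $p$, and so do the
old and the new $G$. The factors are non-zero at $p$, as $F$ and $G$
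have no zeros on $V$ near $p$. Both coefficients are thus multiplied by
the same invertible germ.

The next lemma is the key step. Its proof glues germs with equal jets,
a device also used in \cite{MrcunSemrl,AFM}.

\begin{lemma} \label{lem6}
Thin frames at $p$ with the same jump have the same transferred jump.
\end{lemma}

\begin{proof}
Let the frames be $(U_{i},V_{i},f_{i},g_{i})$, with coefficients
$a_{i},b_{i}$, for $i=0,1$. Dividing $f_{i}$ by $b_{i}$ near $p$, we
may assume that $b_{i}=1$. Then $f_{1}-f_{0}$, $g_{1}-g_{0}$ and
$a_{1}-a_{0}$ are flat at $p$.

Work in a chart of $N$ centred at $p$. Choose points $x_{k}\neq p$ with
$|x_{k+1}|<|x_{k}|/10$, lying in $U_{0},U_{1},V_{0},V_{1}$ when
$k\equiv 0,1,2,3\pmod 4$ respectively. Let $\beta$ be a smooth function
supported in $(1/2,2)$ and equal to $1$ near $1$, and put
$$ \theta(x)=\sum_{k\ \mathrm{odd}}\beta(|x|/|x_{k}|)\;.$$
We have $\partial^{\alpha}\theta=O(|x|^{-|\alpha|})$. By the formulas
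of Leibniz and Taylor, the product of $\theta$ with a flat
$C^{r}$-germ is again a flat $C^{r}$-germ. So there are $f,g,a\in A$
given near $p$ by
$$ f=f_{0}+\theta(f_{1}-f_{0})\;,\quad g=g_{0}+\theta(g_{1}-g_{0})\;,
\quad a=a_{0}+\theta(a_{1}-a_{0})\;.$$
Let $U'_{i}$ and $V'_{i}$ be the intersections of $U_{i}$ and $V_{i}$
with $\Int(\theta^{-1}(i))$. All four sets have $p$ in their closures,
and $(U'_{0}\cup U'_{1},V'_{0}\cup V'_{1},f,g)$ is a frame with
coefficients $a,1$. For each $i$, its transferred jump equals that of
$(U'_{i},V'_{i},f,g)$, hence that of $(U'_{i},V'_{i},f_{i},g_{i})$,
and hence that of $(U_{i},V_{i},f_{i},g_{i})$.
\end{proof}

We now construct frames that work at many points at once. Fix smooth
functions $\phi_{1},\phi_{2},\phi_{3}$ on $\RR$ such that the sets
$\coz(\phi_{i})$ are disjoint subsets of $(0,\infty)$, each with $0$ in
its closure. Given $\rho,h\in A$ with $\rho\geq 0$, put
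$$ \chi_{i}=\phi_{i}\circ\rho\;,\qquad e_{h}=h\chi_{1}+\chi_{2}\;.$$
By the intermediate value theorem, the boundary $\partial Z(\rho)$ is
contained in each $\supp(\chi_{i})$. It follows that
\begin{equation} \label{eq2}
(\coz(\chi_{1}),\coz(\chi_{2}),e_{h},e_{1})
\end{equation}
is a thin frame with jump $j_{p}h$ at every $p\in\partial Z(\rho)$.
Every countable compact subset of a chart of positive dimension is of
the form $Z(\rho)=\partial Z(\rho)$.

In particular, every jet at a non-isolated point $p$ is the jump of a
thin frame. By Lemma \ref{lem6}, sending jumps to transferred jumps
defines a map $\ell_{p}$ from the jets of $A$ at $p$ to the jets of $B$
at $p$. By Lemma \ref{lem5} (iii) it is a bijection, whose inverse is
the map obtained from $\Phi^{-1}$. At an isolated point, where jets are
just values, we let $\ell_{p}$ be the identity. To assemble these maps
we use an elementary test.

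\begin{lemma} \label{lem7}
Let an $r$-jet $z_{x}$ be given at each point $x$ of a
$C^{r}$-manifold. Suppose that for every convergent sequence
$x_{k}\ra p$ there is a $C^{r}$-function $c$, defined near $p$, such
that $z_{p}=j_{p}c$ and $z_{x_{k}}=j_{x_{k}}c$ for infinitely many $k$.
Then the $z_{x}$ are the jets of a single $C^{r}$-function.
\end{lemma}

\begin{proof}
In a chart, let $z^{\alpha}(x)$ be the component of $z_{x}$ that
represents the derivative $\partial^{\alpha}$. Every sequence tending
to $p$ has a subsequence along which $z^{\alpha}(x)\ra z^{\alpha}(p)$
and, if $|\alpha|<r$,
$$ z^{\alpha}(x)=z^{\alpha}(p)
 +\sum_{|\delta|=1}z^{\alpha+\delta}(p)(x-p)^{\delta}+o(|x-p|)\;.$$
These relations therefore hold as $x\ra p$. So each $z^{\alpha}$ is
continuous, and for $|\alpha|<r$ it is differentiable with partial
derivatives $z^{\alpha+\delta}$.
\end{proof}

\begin{lemma} \label{lem8}
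There is a multiplicative bijection $T\!:A\ra B$ such that
$Z(Th)=Z(h)$ and $j_{p}(Th)=\ell_{p}(j_{p}h)$ for all $h\in A$ and
$p\in X$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem7} on $M$ to the jets $\ell_{x}(j_{x}h)$. Let
$x_{k}\ra p$, where we may assume that $p$ is not isolated. After
dropping finitely many terms, choose $\rho$ with
$Z(\rho)=\partial Z(\rho)=\{p,x_{1},x_{2},\ldots\}$. Take functions
corresponding to $e_{h},e_{1}$ at $p$, and let $a',b'\in B$ be
coefficients of the frame in $B$ obtained from (\ref{eq2}). The same
functions and coefficients serve at $x_{k}$ for all large $k$. Thus
$c=a'/b'$ is as required in Lemma \ref{lem7}, and we obtain $Th\in B$.

The same construction for $\Phi^{-1}$ gives the inverse of $T$. By
Lemma \ref{lem5} (ii), a jump is invertible exactly when the
transferred jump is, so $Z(Th)=Z(h)$.

It remains to show that $T(hh')(p)=Th(p)\,Th'(p)$. This is clear if $p$
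is isolated or $h(p)=0$. Otherwise take $\rho$ with $Z(\rho)=\{p\}$.
With the open sets in (\ref{eq2}), the pairs $(e_{h},e_{1})$,
$(e_{hh'},e_{h})$ and $(e_{hh'},e_{1})$ form thin frames with jumps
$j_{p}h$, $j_{p}h'$ and $j_{p}(hh')$. Replace $e_{1},e_{h},e_{hh'}$ by
corresponding functions in $B$. The products of the coefficients of the
first two frames are then coefficients of the third, so
$\ell_{p}(j_{p}(hh'))=\ell_{p}(j_{p}h)\,\ell_{p}(j_{p}h')$.
\end{proof}

We have now reached the setting of \cite{MrcunSemrl,Cabello,AFM}, and
the next lemma is essentially contained in those papers. We give a
short argument with a variable exponent, in the tradition of Milgram
\cite{Milgram} and of \cite{MrcunSemrl}. Only for the last step of the
complex case do we quote the following theorem of \cite{AFM}: for
$d\geq 1$ and $1\leq r\leq\infty$, every multiplicative bijection of
$C^{r}(\RR^{d},\CC)$ has the form $h\mapsto h\circ u$ or
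$h\mapsto\overline{h\circ u}$, with $u$ a $C^{r}$-diffeomorphism.

\begin{lemma} \label{lem9}
We have $A=B$, and $T$ is a map $\kappa$ as in Theorem \ref{theo1}.
\end{lemma}

\begin{proof}
At isolated points $T$ does not change values, so let $x$ be
non-isolated. We claim that $|h(x)|<1$ implies $|Th(x)|\leq 1$.
Otherwise $|h|<1<|Th|$ on some chart of $N$ around $x$. Choose points
$x_{k}$ and functions $\beta_{k}\in A$, equal to $1$ near $x_{k}$,
whose supports are disjoint compact subsets of this chart which avoid
$x$ and converge to it. For fixed $k$, each derivative of
$\beta_{k}h^{m}$ tends uniformly to zero as $m\ra\infty$. Hence
$f=\sum\beta_{k}h^{m_{k}}$ belongs to $A$ if $m_{k}$ grows fast enough.
Now $f(x)=0$, so $Tf(x)=0$, while
$|Tf(x_{k})|=|Th(x_{k})|^{m_{k}}>1$. This is impossible, since $Tf$ is
continuous.

Put $\lambda=\log_{2}|T(2)|\in B$. The claim gives $\lambda\geq 0$.
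Let $h(x)\neq 0$. Applying the claim to $2^{-m}h^{k}$, for integers
$k>0$ and $m>k\log_{2}|h(x)|$, we get
$|Th(x)|\leq|h(x)|^{\lambda(x)}$. The same inequality holds for a
function equal to $1/h$ near $x$, so
$$ |Th(x)|=|h(x)|^{\lambda(x)}\;.$$
Since $T$ is onto, $\lambda$ has no zeros. For real $h\in A$ we obtain
$h=\lambda^{-1}\log_{2}|T(2^{h})|\in B$. Thus $A\subset B$, and $A=B$
by symmetry.

If $\xi$ is a coordinate function vanishing at $x$, then
$|\xi|^{\lambda}=|T\xi|=O(|\xi|)$ along the $\xi$-axis through $x$.
Hence $\lambda(x)\geq 1$. The exponent of $T^{-1}$ is $1/\lambda$, so
$\lambda=1$. If $\FF=\RR$, it follows that $T(h^{2})=h^{2}$. Also
$T(-1)=-1$, because $T(-1)^{2}=1$ and each $\ell_{x}$ is injective.
Every invertible germ is a square up to sign, so $T$ is the identity.

If $\FF=\CC$, note that $T$ and $T^{-1}$ act on germs. They therefore
induce a multiplicative bijection of $C^{r}(V)$ for every open set $V$
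diffeomorphic to $\RR^{d}$, $d\geq 1$. In the quoted theorem $u$ must
be the identity, since zero sets are preserved. So on $V$ the map $T$
is either the identity or conjugation, and the choice is constant on
components.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo1} and \ref{theo2}]
The equality $A=B$ says that $\tau$ is a $C^{r}$-diffeomorphism. As
$\mm_{x}$ is the largest ideal vanishing at $x$, Theorem \ref{theo2}
follows from Lemma \ref{lem4}. So does the uniqueness in Theorem
\ref{theo1}.

Now let $\Phi$ be an isomorphism of semigroups. After composing it with
$\kappa$, we may assume that $T$ is the identity, so that every thin
frame has transferred jump equal to its jump. Let $\Phi((f))=(F)$. We
must show that $(f)=(F)$, and by symmetry it suffices to prove that
$f\in(F)$. Since partitions of unity are not available, we shall
construct the quotient globally.

First we show that for each non-negative $\rho\in A$ there is
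$d_{\rho}\in A$ with
\begin{equation} \label{eq3}
j_{x}d_{\rho}=j_{x}(f/F)\qquad\text{for all }
x\in\partial Z(\rho)-Z(f)\;.
\end{equation}
Write $\Phi((e_{f}))=(E_{f})$ and $\Phi((e_{1}))=(E_{1})$. We have
$$ e_{f}\chi_{1}=fe_{1}\chi_{1}\;,\qquad e_{1}\chi_{2}=e_{f}\chi_{2}\;.$$
Since $\Phi$ preserves products and zero sets, there are $a,b\in A$
such that $E_{f}=aFE_{1}$ on the whole of $\coz(\chi_{1})$ and
$E_{1}=bE_{f}$ on the whole of $\coz(\chi_{2})$. At any
$x\in\partial Z(\rho)$, the frame (\ref{eq2}) with $h=f$ thus has
transferred jump $j_{x}(abF)$, while its jump is $j_{x}f$. So we can
take $d_{\rho}=ab$.

Next choose a smooth function $\psi\geq 0$ on $\RR$ with zero set
$\{0,1,1/2,1/3,\ldots\}$, and put
$$ \rho_{0}=\psi(|f|^{2})\;,\qquad Y=\partial Z(\rho_{0})-Z(f)\;.$$
Every $p\in\partial Z(f)$ lies in the closure of $Y$. Indeed, on a
connected open neighbourhood of $p$ the function $|f|^{2}$ takes the
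value $0$ and some value $1/k$. The level set $\{|f|^{2}=1/k\}$ then
has a boundary point in this neighbourhood, and that point belongs to
$Y$.

Define $z_{x}=j_{x}(f/F)$ for $x\notin Z(f)$, and
$z_{x}=j_{x}d_{\rho_{0}}$ for $x\in Z(f)$. The hypothesis of Lemma
\ref{lem7} needs checking only for sequences $x_{k}\ra p$ with
$x_{k}\notin Z(f)$ and $p\in\partial Z(f)$. Choose $y_{k}\in Y$ with
$y_{k}\ra p$. After dropping finitely many terms, take $\rho$ such that
$\partial Z(\rho)$ contains all $x_{k}$ and $y_{k}$. By (\ref{eq3}),
$$ j_{x_{k}}d_{\rho}=z_{x_{k}}\;,\qquad
   j_{y_{k}}d_{\rho}=j_{y_{k}}d_{\rho_{0}}\;.$$
In the limit, the second equality gives $j_{p}d_{\rho}=z_{p}$. Lemma
\ref{lem7} now provides $c\in A$ with jets $z_{x}$, and $f=cF$.
\end{proof}

We turn to Theorem \ref{theo3}. The idea is to perform Alexander's
coning trick inside a horn which every non-flat function misses with
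its zeros. The resulting singularity is invisible to divisibility. For
a related phenomenon see Le Roux and Wolff \cite{LeRouxWolff}, who
construct a non-differentiable homeomorphism of the plane that
preserves the class of smooth curves.

From now on $r=\infty$. Write the points of $\RR^{n}$ as $x=(t,y)$ with
$y\in\RR^{n-1}$. Choose $\nu_{2},\ldots,\nu_{n}\in(1,2)$ such that
$1,\nu_{2},\ldots,\nu_{n}$ are linearly independent over the rationals,
and let $\Gamma$ be the countable additive group that these $n$ numbers
generate. Put $\gamma(t)=(t^{\nu_{2}},\ldots,t^{\nu_{n}})$, and for
$R\geq 1$ define the {\em horn}
$$ H_{R}=\{(t,\gamma(t)+t^{2}z)\,:\,t>0,\ |z|\leq R\}\;.$$
Let $\varphi$ be a diffeomorphism of $\RR^{n-1}$ with compact support
in the open unit ball. Define $\sigma\!:\RR^{n}\ra\RR^{n}$ to be the
identity for $t\leq 0$, and by
$$ \sigma(t,\gamma(t)+t^{2}z)=(t,\gamma(t)+t^{2}\varphi(z)) $$
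for $t>0$. This homeomorphism is a diffeomorphism away from $0$,
preserves every horn and is the identity outside $H_{1}$. Its inverse
has the same form.

All germs below are taken at $0$. The germ of a smooth function on
$\RR^{n}-\{0\}$ is {\em tempered} if each of its derivatives is
$O(|x|^{-m})$ for some $m$. The tempered germs form an algebra, in
which the flat germs form an ideal. Composition with $\sigma^{\pm 1}$
preserves both, because $\sigma^{\pm 1}$ has tempered components and
$|\sigma(x)|/|x|\ra 1$. Let $W$ be the group of invertible tempered
germs which equal $1$ outside some horn. It too is preserved by
$\sigma^{\pm 1}$.

\begin{lemma} \label{lem10}
There is a permutation $\Theta$ of the principal ideals of the ring of
smooth germs at $0$ such that each $\Theta((f))$ has a generator
$\tilde{f}=w\cdot(f\circ\sigma)$ with $w\in W$, and
\begin{align*}
f\in(g) &\iff \tilde{f}\in(\tilde{g})\;,\\
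f\in\sqrt{(g_{1},\ldots,g_{k})} &\iff
\tilde{f}\in\sqrt{(\tilde{g}_{1},\ldots,\tilde{g}_{k})}\;.
\end{align*}
\end{lemma}

\begin{proof}
Let $Q$ be the set of non-flat smooth germs. It is closed under
products. Its elements have nowhere dense zero sets near $0$, so they
are not zero divisors.

On a horn we have $|x|=t(1+o(1))$, and each monomial equals
$t^{m}(1+o(1))$, with different exponents $m\in\Gamma$ for different
monomials. By Taylor's formula, every $h\in Q$ therefore satisfies
\begin{equation} \label{eq4}
h=ct^{m}(1+o(1))\quad\text{on each horn, for some } c\neq 0,\
m\in\Gamma\;.
\end{equation}
This has three consequences for $h,h'\in Q$.
\begin{enumerate}
\item [(a)] A flat germ vanishing outside some horn is the product of
$h$ with a flat germ.
\item [(b)] We have $h\circ\sigma=w_{h}h$ for a unique $w_{h}\in W$,
and $w_{hh'}=w_{h}w_{h'}$.
\item [(c)] If $h-h'$ is flat, then $w_{h}/w_{h'}$ is a smooth unit.
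\end{enumerate}
For (a) and (b), divide by $h$ on a larger horn, where (\ref{eq4})
bounds all derivatives of $1/h$ and $1/(h\circ\sigma)$ by powers of
$1/t$. For (c), note that
$$ hh'(w_{h}-w_{h'})=((h-h')\circ\sigma)h'-(h'\circ\sigma)(h-h') $$
is flat and vanishes outside $H_{1}$. By (a), the germ $w_{h}-w_{h'}$
is flat, and hence so is $w_{h}/w_{h'}-1$.

We define two equivalence relations on the non-zero flat germs. Write
$f\approx g$ if $hf=h'g$ for some $h,h'\in Q$, and $f\sim g$ if
$f\approx wg$ for some $w\in W$. By (b), composition with $\sigma$
permutes the $\sim$-classes.

Let us count the $\approx$-classes in the $\sim$-class of $f$. If the
germ $f$ vanishes on every horn, then $wf=f$ for all $w\in W$, and
there is just one. Otherwise $f$ is non-zero at points of some $H_{R}$
arbitrarily close to $0$. Let $\eta$ be a compactly supported smooth
real function on $\RR^{n-1}$, equal to $1$ for $|z|\leq R$. For
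$s\in\RR$, the germ $t^{s\eta(z)}$, extended by $1$ to $t\leq 0$, lies
in $W$. By (\ref{eq4}), the relation
$t^{s\eta(z)}f\approx t^{s'\eta(z)}f$ forces $s-s'\in\Gamma$. As there
are only continuum many germs, the number of $\approx$-classes is then
exactly the continuum. The same alternative holds for $f$ and for
$f\circ\sigma$.

Consequently we can choose a permutation $\pi$ of the
$\approx$-classes, and for each class $C$ elements $f_{C}\in C$ and
$w_{C}\in W$, such that
$$ F_{C}=w_{C}\cdot(f_{C}\circ\sigma)\in\pi(C)\;.$$
If $f$ is zero or non-flat, put $\tilde{f}=f$, which has the required
form by (b). If $f\in C$, choose $h,h'\in Q$ with $hf=h'f_{C}$ and put
$$ \tilde{f}=w_{C}\,w_{h}\,w_{h'}^{-1}\cdot(f\circ\sigma)\;.$$
This flat germ is the unique solution of $h\tilde{f}=h'F_{C}$. If also
$qf=q'f_{C}$ with $q,q'\in Q$, then $(hq'-h'q)f_{C}=0$, so $hq'-h'q$ is
flat. By (c), the two choices give the same $\tilde{f}$ up to a unit.

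It follows from the definition that
\begin{equation} \label{eq5}
(\widetilde{qf})=(q\tilde{f})\qquad\text{for all } q\in Q\;.
\end{equation}
In a local ring, two generators of a principal ideal differ by a unit,
so $\Theta((f))=(\tilde{f})$ is well defined. The same construction
with $\sigma^{-1}$ and $\pi^{-1}$, and with the roles of $f_{C}$ and
$F_{C}$ exchanged, gives its inverse. It is therefore enough to prove
the two implications from left to right.

Let $f=ag$. If $a\in Q$, use (\ref{eq5}). If $a$ is flat, then
$\tilde{f}=w\cdot(a\circ\sigma)\tilde{g}$ for some $w\in W$, and the
factor $w\cdot(a\circ\sigma)$ is a flat smooth germ.

Finally let $f^{m}=\sum a_{i}g_{i}$. If $f$ is flat, compose
$f^{m+1}=\sum(fa_{i})g_{i}$ with $\sigma$. This expresses
$\tilde{f}^{m+1}$ as a combination of the $\tilde{g}_{i}$ with flat
coefficients. If $f\in Q$, then some $g_{l}$ lies in $Q$. Each
$\tilde{g}_{i}-g_{i}$ is flat and vanishes outside a horn, so by (a) it
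is a multiple of $g_{l}=\tilde{g}_{l}$. Hence
$\tilde{f}^{m}=f^{m}\in(\tilde{g}_{1},\ldots,\tilde{g}_{k})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
Regard $S^{n}$ as $\RR^{n}\cup\{\infty\}$. Let $\Sigma_{\varphi}$ be
obtained by gluing a copy of $\RR^{n}$ to $S^{n}-\{0\}$ along the
diffeomorphism $\sigma$ of $\RR^{n}-\{0\}$. The map
$\tau\!:\Sigma_{\varphi}\ra S^{n}$, given by $\sigma$ on the first
piece and by the identity on the second, is a homeomorphism, and a
diffeomorphism away from $0$.

Let $D\subset\RR^{n}$ be a wide cylinder over $-1\leq t\leq 1$ with
rounded edges, so that $\partial D$ meets $H_{1}$ only in the face
$t=1$. Then $\sigma(D)=D$, and $\Sigma_{\varphi}$ consists of the discs
$D$ and $S^{n}-\Int(D)$ glued along $\sigma|_{\partial D}$. This map is
a copy of $\varphi$ on the disc $H_{1}\cap\partial D$ and the identity
elsewhere. Every orientation-preserving diffeomorphism of a sphere is
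isotopic to one supported in the interior of a given disc, and isotopic
gluing maps give diffeomorphic manifolds \cite[Chapter 8]{Hirsch}. We
may therefore assume that $\Sigma=\Sigma_{\varphi}$.

Given $f\in C^{\infty}(S^{n})$, take the element $w\in W$ that Lemma
\ref{lem10} assigns to its germ at $0$. Since $n\geq 3$, the germ $w$
has a smooth logarithm on a small punctured ball. Cutting this
logarithm off, we represent $w$ by a smooth function without zeros on
$\Sigma-\{0\}$. Then $\tilde{f}=w\cdot(f\circ\tau)$ extends to a smooth
function on $\Sigma$.

On a compact manifold, the relations $f\in(g)$ and
$f\in\sqrt{(g_{1},\ldots,g_{k})}$ hold if and only if they hold for the
germs at every point. The map $f\mapsto\tilde{f}$ preserves them in
both directions: at $0$ by Lemma \ref{lem10}, and elsewhere because
$\tau$ is a diffeomorphism and the factors $w$ are units. So
$(f)\mapsto(\tilde{f})$ is an embedding of ordered sets. It is onto, by
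the same construction with $\tau^{-1}$ and $\Theta^{-1}$.

The radical ideals are exactly the non-empty sets of functions which
contain $\sqrt{(g_{1},\ldots,g_{k})}$ whenever they contain
$g_{1},\ldots,g_{k}$. Hence the lattices of radical ideals are
isomorphic too. These are the lattices of open sets of the two spectra,
and a spectrum, being a sober space, is determined by that lattice.
\end{proof}

\Rem
In Theorem \ref{theo2} one cannot conclude that $\Phi$ is given by
composition with $\tau$ on all ideals. Let $\mathfrak{f}$ be the ideal
of functions in $C^{\infty}(\RR)$ that are flat at $0$. Put
$\Phi(I)=xI$ if $I\subset\mathfrak{f}$, and $\Phi(I)=I$ otherwise.
Multiplication by $x$ is a module automorphism of $\mathfrak{f}$. An
ideal $J\not\subset\mathfrak{f}$ contains all flat functions supported
close enough to $0$, so for $f\in\mathfrak{f}$ we have $f\in J$ exactly
when $xf\in J$. Thus $\Phi$ is a lattice automorphism which fixes every
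$\mm_{p}$ and moves $(e^{-1/x^{2}})$.

\Rem
Theorem \ref{theo1} fails for $r=0$, as the multiplicative bijection
$f\mapsto f|f|$ of $C^{0}(\RR)$ shows. We have not determined whether,
for finite $r\geq 1$, divisibility in $C^{r}(M)$ alone determines $M$
up to diffeomorphism.

\begin{thebibliography}{99}

\bibitem{AFM}
S. Artstein-Avidan, D. Faifman and V. Milman,
{\em On multiplicative maps of continuous and smooth functions},
Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2050,
Springer, 2012, 35--59.

\bibitem{Cabello}
F. Cabello S\'anchez and J. Cabello S\'anchez,
{\em Some preserver problems on algebras of smooth functions},
Ark. Mat. 48 (2010), 289--300.

\bibitem{GelfandKolmogoroff}
I. Gelfand and A. Kolmogoroff,
{\em On rings of continuous functions on topological spaces},
Dokl. Akad. Nauk SSSR 22 (1939), 11--15.

\bibitem{Grabowski}
J. Grabowski,
{\em Isomorphisms of algebras of smooth functions revisited},
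Arch. Math. (Basel) 85 (2005), 190--196.

\bibitem{Hirsch}
M. W. Hirsch, {\em Differential Topology}, Springer, 1976.

\bibitem{LeRouxWolff}
F. Le Roux and M. Wolff,
{\em Automorphisms of some variants of fine graphs}, arXiv:2210.05460.

\bibitem{Milgram}
A. N. Milgram,
{\em Multiplicative semigroups of continuous functions},
Duke Math. J. 16 (1949), 377--383.

\bibitem{Milnor}
J. Milnor,
{\em On manifolds homeomorphic to the $7$-sphere},
Ann. of Math. 64 (1956), 399--405.

\bibitem{Mrcun}
J. Mr\v{c}un,
{\em On isomorphisms of algebras of smooth functions},
Proc. Amer. Math. Soc. 133 (2005), 3109--3113.

\bibitem{MrcunSemrl}
J. Mr\v{c}un and P. \v{S}emrl,
{\em Multiplicative bijections between algebras of differentiable
functions}, Ann. Acad. Sci. Fenn. Math. 32 (2007), 471--480.

\bibitem{Vechtomov}
E. M. Vechtomov and E. N. Lubyagina,
{\em The determinability of compacts by lattices of ideals and
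congruencies of semirings of continuous $[0,1]$-valued functions on
them}, Russian Math. (Iz. VUZ) 56 (2012), no. 1, 79--82.

\end{thebibliography}

\end{document}
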